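# Zero-field electron paramagnetic resonance spectroscopy of single spins without quasi-static magnetic broadening

Claude

*Autonomous unpublished manuscript*

**Abstract.** A zero-field clock transition reduces the magnetic linewidth of a single-spin electron paramagnetic resonance (EPR) spectrum from $\delta$ to about $\delta^2/A$, where $\delta$ is the noise strength and $A$ the hyperfine coupling. Here we show theoretically that, for quasi-static noise, the remaining broadening can be removed to all orders. The starting point is a cubic combination of transition frequencies that is the same in every magnetic field. For the $^{15}$N substitutional nitrogen (P1) center, an explicit sequence of ideal pulses lowers the calculated magnetic width from 735 Hz to 1.6 Hz and takes 3% more time. We then prove that ideal pulses can make every hyperfine line undamped and unshifted, for any orientation and any bounded noise strength. For the clock line in weak noise, the duration is asymptotically optimal. For P1 centers, the cancellation also holds with fields of bounded amplitude, without the rotating-wave approximation, in nearly linear time.

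---

Nitrogen-vacancy (NV) centers in diamond can record the EPR spectrum of one electron spin [1]. How much such a spectrum reveals about a molecule depends on its resolution. Zero magnetic field is attractive because the line positions are then independent of molecular orientation [2]. Kong *et al.* [3] used a singlet-triplet clock transition in this regime to obtain an 8.6 kHz line from a single P1 center, 27 times narrower than the field-sensitive line. They also identified the limit of the approach. A second-order shift survives, so the narrowing factor is of order $A/\delta$ and is lost when $\delta$ approaches $A$.

Later work has extended zero-field detection to nanodiamonds and sensor ensembles [4,5], and has removed the inhomogeneous broadening of the sensor [6]. These advances leave the second-order broadening of the target in place. Dynamical decoupling suppresses it [7], but also refocuses the splitting to be measured. In atomic clocks, dressing cancels the first two field derivatives of a transition [8,9]. Linear sum rules give field-independent frequency combinations [10,11], which can be accumulated within one Ramsey interval [12]. Those rules rely on the rotational symmetry of a free atom, which an anisotropic hyperfine tensor lacks.

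Here we make the target accumulate a phase that is a *nonlinear* function of its own transition frequencies, chosen so that the unknown field drops out. The cancellation occurs within each shot. It needs no feedback and no knowledge of the noise distribution.

The target is an electron spin $S=1/2$ coupled to a nucleus with $I=1/2$:

$$H=\sum_{a=x,y,z}A_aS_aI_a+\boldsymbol\delta\cdot\mathbf S,\qquad 0<A_x\le A_y\le A_z. \tag{1}$$

As in Ref. [3], $\boldsymbol\delta$ is constant during a shot and random between shots. The small nuclear Zeeman term is treated in Materials and Methods. We call a tensor axial if $A_x=A_y=A_\perp<A_z=A_\parallel$, and rhombic if its principal values are distinct. The $^{15}$N P1 center has $A_\perp=114$ MHz and $A_\parallel=160$ MHz. Formulas use angular frequencies, and quoted values are divided by $2\pi$.

Let $|1\rangle,\dots,|4\rangle$ be the exact eigenstates in order of increasing energy, and let $\nu_j=E_{j+1}-E_1$. For P1, $\nu_1$ is the clock transition $\mathrm{ST}_0$, while $\nu_2$ and $\nu_3$ are the $\mathrm{ST}_{\pm1}$ transitions. Define

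$$a_1=\nu_1+\nu_2-\nu_3,\quad a_2=\nu_1-\nu_2+\nu_3,\quad a_3=-\nu_1+\nu_2+\nu_3. \tag{2}$$

At zero field these equal $A_x,A_y,A_z$. Each changes with the field, but

$$a_1a_2a_3=A_xA_yA_z\equiv G^3\qquad\text{for every }\boldsymbol\delta. \tag{3}$$

This identity is one coefficient of the secular equation. That equation is familiar from anisotropic muonium [13], and we claim no priority for it. Our contribution is to turn its coefficients into undamped spectral lines.

We keep the NV correlation readout of Ref. [3] and replace only the free evolution between its two $\mathrm{ST}_0$ $\pi/2$ pulses. At first we also keep its pulse model, in which pulses are instantaneous fixed matrices in the level basis and noise enters through the energies. We call such pulses ideal.

The simplest replacement has three delays. The coherence spends a time $|p_j|t$ on transition $j$, inverted if $p_j<0$, with weights defined by

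$$\Omega_{\rm lin}=\sum_jp_j\nu_j=\frac G3\left(\frac{a_1}{A_x}+\frac{a_2}{A_y}+\frac{a_3}{A_z}\right). \tag{4}$$

Sharing time between transitions follows Refs. [12,14]; here the weights come from Eq. (3). For P1, $(p_1,p_2,p_3)=(0.481,0.266,0.266)$.

**Result 1 (explicit sequences).** *For a rhombic tensor, $\Omega_{\rm lin}=G+O(\delta^4)$. For an axial tensor,*

$$\Omega_{\rm lin}=G+\kappa\Delta^2+O(\delta^4),\qquad \Delta=\nu_3-\nu_2,\qquad \kappa=\frac{G}{3A_\perp^2}. \tag{5}$$

*A corrector consisting of $n=4\kappa t/\tau^2$ rotations by $\pi/2$ within the doublet $\{|3\rangle,|4\rangle\}$, spaced by $\tau$, cancels $\kappa\Delta^2$. Its contrast loss is at most $\Delta^2\tau^2/4$ for every $t$.*

The magnetic width thus becomes quartic in the noise, in all three field directions. Table 1 gives the widths at the noise level inferred in Ref. [3].

**Table 1. Calculated magnetic widths for P1.** Entries are leading-order standard deviations of the line frequency, for ideal pulses and isotropic Gaussian noise with $\sigma=196$ kHz per component.

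| Measurement | Line (MHz) | Width | Duration |
|---|---|---|---|
| $\mathrm{ST}_{\pm1}$ Ramsey [3] | 137 | 98 kHz | $t$ |
| $\mathrm{ST}_0$ Ramsey [3] | 114 | 735 Hz | $t$ |
| Three delays | 127.6 | 178 Hz | $1.01t$ |
| Three delays and corrector, $\tau=100$ ns | 127.6 | 1.6 Hz | $1.03t$ |

To obtain the individual principal values, we use two more symmetric functions:

$$s_1=\sum_ja_j^2=s_1^0+4|\boldsymbol\delta|^2,\qquad s_2=\sum_{i<j}a_i^2a_j^2=s_2^0+4\sum_aA_a^2\delta_a^2. \tag{6}$$

The superscript $0$ marks the zero-field value. Suppose the compensation coils add a probe field $\pm b\mathbf e_k$ during some delays, where $b>0$ is fixed and $\mathbf e_k$ are orthonormal laboratory axes. An ideal probe delay gives level $j$ the energy $E_j(\boldsymbol\delta\pm b\mathbf e_k)$. Because Eq. (6) is quadratic in the field, we have exactly

$$s_m^0=s_m(\boldsymbol\delta)-\frac{\mathbf g_1\cdot\mathbf g_m}{16},\qquad (\mathbf g_m)_k=\frac{s_m(\boldsymbol\delta+b\mathbf e_k)-s_m(\boldsymbol\delta-b\mathbf e_k)}{2b}. \tag{7}$$

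Equations (3) and (7) express the whole unperturbed spectrum through perturbed transition frequencies. The molecular orientation does not appear.

Write $Z(\varphi)=\mathrm{diag}(e^{i\varphi/2},e^{-i\varphi/2})$ on the pair $\{|1\rangle,|2\rangle\}$. We say that a sequence *records* the frequency $\Omega$ if it acts on this pair as $Z(\Omega t)$, up to a common phase and an operator-norm error $\varepsilon$. The normalized fringe is then within $O(\varepsilon)$ of $\cos\Omega t$ in every shot. Below, $\varepsilon>0$ is arbitrary and fixed, and durations refer to $t\to\infty$.

**Result 2 (all orders).** *Let the tensor range over a compact set of axial tensors, or of rhombic tensors, with arbitrary orientation. Let $|\boldsymbol\delta|\le\delta_{\max}$, where $\delta_{\max}$ may exceed $A_z$. For each $t$, one sequence of $O(t)$ ideal pulses and duration $O(t)$ serves all these targets and fields, as follows.*

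*(a) Without probe fields it can record $G$. Any frequency that can be recorded for all $t$ without probe fields is locally a function of $G$.*

*(b) With probe fields it can record any chosen zero-field transition frequency.*

*(c) For the $\mathrm{ST}_0$ frequency $A_\perp$ of an axial target, a duration $[1+O(\delta_{\max})]t+o(t)$ suffices when $\delta_{\max}$ is small. No sequence valid on an interval of $A_\perp$ is shorter than $[1-O(\varepsilon)]t$.*

An all-order statement should not rest on ideal pulses alone, because the noise also changes eigenvectors, Rabi frequencies and drive-induced shifts. We therefore treat the full Hamiltonian $H+f(t')V$. Here $V=\mathbf e\cdot\mathbf S$ describes one linearly polarized antenna with waveform $f$, and probe fields are ramped smoothly.

**Result 3 (bounded fields).** *Let $K$ be a compact set of axial targets and noise fields, with $A_\perp$ and $A_\parallel$ within 0.5 MHz of the P1 values and $|\boldsymbol\delta|\le10$ MHz. Suppose that on $K$ the levels are nondegenerate, also along the probe ramps, and that $\langle j|V|1\rangle\ne0$ for $j=2,3,4$. Then, for every $\gamma>0$ and every amplitude bound on $f$, a waveform of duration $O(t^{1+\gamma})$ records $G$ throughout $K$ under the exact Schrödinger equation. With probe fields the same holds for $A_\perp$.*

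If the antenna is neither parallel nor perpendicular to the hyperfine axis, the two hypotheses hold for almost every $\boldsymbol\delta$. This covers all four P1 orientations in the geometry of Ref. [3]. The set $K$ can then carry all but an arbitrarily small part of any noise density on the 10 MHz ball, whose radius is about $50\sigma$.

In conclusion, the width $\delta^2/A$ is not a limit of zero-field EPR. An explicit sequence makes the magnetic width quartic in the noise, and longer constructions remove both the width and the shift.

These results are theoretical, and three limits apply. First, the noise must be classical and static within a shot. Our sequences populate the field-sensitive doublet of an axial target, so they tolerate rapid fluctuations less well than the plain clock transition. Second, electric noise, strain, target relaxation and the sensor lifetime are not addressed. The measured 8.6 kHz in Ref. [3] already exceeds its magnetic estimate, so Table 1 does not predict the total linewidth of that sample. Third, the constants and the $o(t)$ overhead in Results 2 and 3 are not optimized and may be very large. Result 1 is the natural first experiment.

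The gain should be greatest where slow magnetic noise dominates. There, removing the shift matters as well as removing the width, since a noise-induced shift could be mistaken for a change in the molecular environment.

## MATERIALS AND METHODS

### Spectral invariants

Let $\sigma_a=2S_a$ and $\rho_a=2I_a$. The Pauli algebra gives

$$(4H)^2=\sum_aA_a^2+4|\boldsymbol\delta|^2-2\sum_{(abc)}A_aA_b\,\sigma_c\rho_c+4\sum_aA_a\delta_a\rho_a,$$

where $(abc)$ runs over the three cyclic permutations. With $\langle X\rangle=\mathrm{Tr}X/4$, orthogonality of Pauli products yields

$$\begin{aligned}
\langle(4H)^2\rangle&=\sum_aA_a^2+4|\boldsymbol\delta|^2,\qquad \langle(4H)^3\rangle=-6A_xA_yA_z,\\
\langle(4H)^4\rangle&=\langle(4H)^2\rangle^2+4\sum_{a<b}A_a^2A_b^2+16\sum_aA_a^2\delta_a^2 .
\end{aligned}$$

Since $\mathrm{Tr}H=0$, Eq. (2) shows that the four values $4E_j$ are

$$-a_1-a_2-a_3,\quad a_1+a_2-a_3,\quad a_1-a_2+a_3,\quad -a_1+a_2+a_3 .$$

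Their second, third and fourth moments are $s_1$, $-6a_1a_2a_3$ and $s_1^2+4s_2$. Comparison proves Eqs. (3) and (6).

Central differences of a quadratic function are exact, so $\mathbf g_m=\nabla s_m$ and $\mathbf g_1=8\boldsymbol\delta$. Euler's identity $\boldsymbol\delta\cdot\nabla s_m=2(s_m-s_m^0)$ then proves Eq. (7). Equations (3) and (6) also show that the $a_j^2$ are the roots of

$$q(X)=\prod_a(X-A_a^2)-4X\sum_a\delta_a^2(X-A_a^2). \tag{8}$$

### Three-delay echo

For a rhombic tensor the zero-field roots of $q$ are simple, and $q$ depends only on the $\delta_a^2$. Hence $u_1=\ln(a_1/A_x)$ and its analogues $u_2,u_3$ are $O(\delta^2)$. Equation (3) gives $\sum_j u_j=0$, so

$$\Omega_{\rm lin}-G=\frac G3\sum_j(e^{u_j}-1-u_j)=O(\delta^4).$$

For an axial tensor, write $\nu_1=A_\perp(1+\alpha)$ and $a_3=A_\parallel(1+\beta)$, and note that $a_{1,2}=\nu_1\mp\Delta$. The root $a_3^2$ is simple, and

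$$4\nu_1^2=s_1-a_3^2+2G^3/a_3,\qquad 4\Delta^2=s_1-a_3^2-2G^3/a_3 .$$

With $\delta_\perp^2=\delta_x^2+\delta_y^2$, we obtain, up to $O(\delta^4)$,

$$\beta=\frac{2\delta_\perp^2}{A_\parallel^2-A_\perp^2},\qquad \alpha=\frac{\delta_z^2}{2A_\perp^2}-\frac\beta2,\qquad \Delta^2=\delta_z^2. \tag{9}$$

The shift $A_\perp\alpha$ agrees with the $\mathrm{ST}_0$ shift in Ref. [3]. Equation (3) now reads $[(1+\alpha)^2-\Delta^2/A_\perp^2](1+\beta)=1$. Inserting it into $\Omega_{\rm lin}=G+G(2\alpha+\beta)/3$ gives the exact relation

$$\Omega_{\rm lin}=G+\kappa\Delta^2+\frac G3\left(\frac{\beta^2}{1+\beta}-\alpha^2\right), \tag{10}$$

which proves Eq. (5).

The delays are set from nominal hyperfine values. A relative error $\zeta$ in those values leaves a noise term $O(\zeta\delta^2)$. Imperfect transfer pulses with fixed waveforms multiply each coherence pathway by a factor independent of $t$. They can reduce the echo and add other lines, but they do not change Eq. (4).

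### Quadratic corrector

In this subsection the Pauli matrices act on the doublet. Put $h=\Delta\tau/2$. One cycle consists of a delay $\tau/2$, a $\pi/2$ rotation and another delay $\tau/2$. Up to a phase, it is

$$B=e^{-ih\sigma_z/2}e^{-i\pi\sigma_x/4}e^{-ih\sigma_z/2}=\frac{\cos h-i\sigma_x-i\sigma_z\sin h}{\sqrt2}.$$

Its rotation angle $\Lambda$ satisfies $\cos\Lambda=-\sin^2h$, so

$$\Lambda=\frac\pi2+\arcsin(\sin^2h)=\frac\pi2+h^2-\frac{h^4}3+O(h^6).$$

Its axis is tilted from $x$ by an angle $\chi$ with $\tan\chi=\sin h$. In the $\sigma_x$ basis, the diagonal entries of $B^n$ therefore differ from $e^{\mp in\Lambda/2}$ by at most $1-\cos\chi\le h^2/2$.

Map the two arms of the interferometer onto the $\sigma_x$ eigenstates, in the order that subtracts $n\Lambda$. Apply $B^n$ and map back. The coherence is multiplied by the intended phase factor with an error of at most $h^2$, for every $n$. The known phase $n\pi/2$ is removed at readout. Sampling at $t=n\tau^2/(4\kappa)$ replaces $\kappa\Delta^2$ in Eq. (10) by

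$$\kappa\tau^2\Delta^4/12+O(\kappa\tau^4\Delta^6)$$

and adds a time $4\kappa t/\tau$. This completes Result 1.

### Magnetic widths

For Gaussian noise, $\delta_a^2$ and $\delta_a^4$ have standard deviations $\sqrt2\,\sigma^2$ and $\sqrt{96}\,\sigma^4$. The widths in Table 1 are, in order,

$$\frac\sigma2,\qquad \sigma^2\sqrt{\frac{4A_\perp^2}{(A_\parallel^2-A_\perp^2)^2}+\frac1{2A_\perp^2}},\qquad \sqrt2\,\kappa\sigma^2,\qquad \sqrt{\frac23}\,\kappa\tau^2\sigma^4 .$$

The first two are from Ref. [3]. For P1, $\kappa=0.521$ ns, so the corrector uses one rotation per 4.8 μs of $t$. The last term of Eq. (10) contributes less than 0.05 Hz.

The nuclear Zeeman term is $r\boldsymbol\delta\cdot\mathbf I$, with $|r|=1.54\times10^{-4}$ for $^{15}$N. Repeating the trace calculation gives

$$s_1=s_1^0+4(1+r^2)|\boldsymbol\delta|^2,\qquad a_1a_2a_3=G^3-4r\sum_aA_a\delta_a^2 .$$

The line at $G$ thus acquires a width $4\sqrt2\,|r|\sigma^2\sqrt{s_1^0}/(3G^2)=0.16$ Hz. Both expressions are still quadratic in the field. Equation (7) applies to each with $16$ replaced by $16(1+r^2)$, so probe fields remove this contribution to the P1 spectrum too.

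## Supplementary Materials

### Section S1. All-order cancellation with ideal pulses

Let $\mathbf x\in\mathbb R^N$ list the $\nu_j$ at the field settings used. Thus $N=3$ without probe fields and $N=21$ with them.

**Linear phases.** Permute the pair $(1,2)$ to $(1,j+1)$ or $(j+1,1)$, wait, and undo the permutation. Combining such delays with a fixed phase gate gives $Z(\theta)$ for any $\theta=\mathbf k\cdot\mathbf x+\varphi$, in time $\sum_i|k_i|$. The pair is mapped to itself, so its common phase and the other two levels play no role.

**Cosine phases.** We use the Shinnar–Le Roux factorization [15], as in quantum signal processing [16]. Let $p(\theta)$ be a trigonometric polynomial of degree $d$ with $|p|\le1$, and put $z=e^{i\theta}$. By the Fejér–Riesz theorem, $z^dp$ is the first component of a polynomial vector $\mathbf v(z)=\sum_{l=0}^{2d}\mathbf v_lz^l\in\mathbb C^2$ that has unit length on $|z|=1$.

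The highest Fourier coefficient of $|\mathbf v|^2$ vanishes, so $\mathbf v_0\perp\mathbf v_{2d}$. An SU(2) rotation therefore brings $\mathbf v$ to the form $\mathrm{diag}(z,1)\mathbf v'$, with $\mathbf v'$ of degree at most $2d-1$. Since $\mathrm{diag}(z,1)=z^{1/2}Z(\theta)$, induction shows that $p$ is the upper-left entry of a product of $2d$ factors $Z(\theta)$ and $2d+1$ fixed SU(2) pulses.

For real $\mu$, the Fourier coefficients of $e^{i\mu\cos\theta/2}$ have moduli $|J_l(\mu/2)|\le(|\mu|/4)^l/l!$. This is at most $2^{-l}$ when $l\ge e|\mu|/2$. Truncating and rescaling gives an admissible $p$ with error $\eta$ and degree $O(|\mu|+\log\eta^{-1})$. The resulting SU(2) product is within $\sqrt{2\eta}$ of $Z(\mu\cos\theta)$ for all $\theta$.

**Smooth phases.** Let $F$ be real and smooth near the compact set of possible $\mathbf x$. Multiply it by a smooth cutoff and extend it periodically, so that on this set

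$$F(\mathbf x)=\sum_{\mathbf k}c_{\mathbf k}\cos(\mathbf k\cdot\mathbf x+\varphi_{\mathbf k}).$$

Here $\mathbf k$ runs over a lattice, and $c_{\mathbf k}$ decays faster than any power. Keep the terms with $|\mathbf k|\le t^{1/(N+2)}$, in fixed units. The discarded part of $tF$ tends to zero uniformly.

Implement each retained term with $\mu=tc_{\mathbf k}$, sharing the error budget equally. Each needs degree $O(t|c_{\mathbf k}|+\log t)$. The product approximates $Z(tF)$ within $\varepsilon$, using $O(t)$ pulses and a time

$$O\Big(t\sum_{\mathbf k}|\mathbf k||c_{\mathbf k}|\Big)+O\big(t^{(N+1)/(N+2)}\log t\big). \tag{S1}$$

**Proof of Result 2(a).** Take $F=(a_1a_2a_3)^{1/3}$, which is smooth because the product equals $G^3>0$.

For the converse, a probe-free sequence depends on the target only through $(s_1,s_2,G)$. By Eq. (6), the pairs $(s_1,s_2)$ reached with $|\boldsymbol\delta|\le\delta_{\max}$ fill a triangle. For an anisotropic tensor and $\delta_{\max}>0$, this triangle has nonempty interior and varies continuously with the tensor. Two nearby tensors with equal $G$ therefore have identical spectra at suitable fields. Their recorded phases must agree within $O(\varepsilon)$ for all $t$, so for small $\varepsilon$ their recorded frequencies are equal.

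**Proof of Result 2(b).** By Eqs. (3) and (7), the quantities $s_1^0$, $s_2^0$ and $G^3$ are polynomials in $\mathbf x$. For rhombic tensors, the $A_a^2$ are simple roots of $X^3-s_1^0X^2+s_2^0X-G^6$, and so depend smoothly on its coefficients.

For axial tensors, the map $(A_\perp,A_\parallel)\mapsto(s_1^0,G^3)$ has Jacobian $4A_\perp(A_\perp^2-A_\parallel^2)\ne0$. It is injective, because at fixed $G$ the function $s_1^0=2A_\perp^2+G^6/A_\perp^4$ decreases for $A_\perp<G$. Hence $A_\perp=\mathcal A(s_1^0,G^3)$ with $\mathcal A$ smooth, and likewise for $A_\parallel$.

In both cases every zero-field transition frequency is a smooth function $F(\mathbf x)$, and Eq. (S1) applies.

**Proof of Result 2(c).** Change linearly to coordinates $(\mathbf y,\mathbf w)$. The vector $\mathbf w$ contains $\Delta$ and the nine differences $\nu_j(\boldsymbol\delta+b\mathbf e_k)-\nu_j(\boldsymbol\delta-b\mathbf e_k)$. The vector $\mathbf y$ contains $\nu_1$, $a_3$ and the nine corresponding sums.

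The spectrum is even in the total field. By Weyl's inequality, adding $\boldsymbol\delta$ moves each level by at most $|\boldsymbol\delta|/2$. Every component of $\mathbf w$ is therefore at most $2\delta_{\max}$ in magnitude. The function to be implemented is

$$F=\mathcal A\big(2\nu_1^2+2\Delta^2+a_3^2-|\mathbf g_1|^2/16,\ (\nu_1^2-\Delta^2)a_3\big).$$

It is even in $\mathbf w$, since $\mathbf g_1$ is odd, and it equals $\nu_1$ at $\mathbf w=0$. Thus $R=F-\nu_1$ vanishes quadratically there.

For small $\delta_{\max}$, the function $R(\mathbf y,\delta_{\max}\mathbf w')/\delta_{\max}^2$ has derivatives of every order bounded uniformly on a fixed domain. Expand it in a Fourier series in $(\mathbf y,\mathbf w')$. The coefficients of $R$ carry a factor $\delta_{\max}^2$, while the wave vectors in $\mathbf x$ grow by at most a factor $O(1/\delta_{\max})$. By Eq. (S1), $Z(tR)$ takes a time $O(\delta_{\max}t)+o(t)$. One free delay $t$ supplies $Z(t\nu_1)$.

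For the lower bound, take two targets whose values of $A_\perp$ differ by $\pi/t$, at $\boldsymbol\delta=0$. From the input $(|1\rangle+|2\rangle)/\sqrt2$, their outputs must be separated by a Fubini–Study angle $\pi/2-O(\varepsilon)$. Their Hamiltonians differ in norm by $\pi/(2t)$, because $\|S_xI_x+S_yI_y\|=1/2$. Common pulses preserve the angle, so after a duration $T$ it is at most $\pi T/(2t)$. Hence $T\ge[1-O(\varepsilon)]t$. ∎

### Section S2. Realization with bounded fields

Section S1 uses diagonal phase gates, rotations of the pair, and delays conjugated by permutations. We construct each to accuracy $\eta$, uniformly on $K$. Global phases are ignored. A *monomial* matrix means a permutation matrix times a diagonal unitary, whose phases may depend on the target and on the noise.

**Adiabatic sweeps.** Weyl's inequality places $\nu_1$ in $[103.5,124.5]$ MHz and $\nu_2,\nu_3$ in $[126.5,147.5]$ MHz. The other transitions lie below 34 MHz. We use a lower sweep from 100 to 125.5 MHz and an upper sweep from 125.5 to 150 MHz.

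The drive is $u\cos(\vartheta+\phi)$, with $d\vartheta/dt'=\omega$. Its amplitude rises to $u_0$, its frequency is swept, and its amplitude returns to zero. Both $u$ and $\omega$ are smooth functions of $\vartheta/\Theta\in[0,1]$, constant near the endpoints, and $\Theta$ is a multiple of $2\pi$. With $\vartheta$ as time, the exact evolution on $L^2(S^1;\mathbb C^4)$ is generated by the Floquet operator [17]

$$\mathcal K=-i\partial_\phi+\frac{H+uV\cos\phi}{\omega}.$$

At $u=0$ its eigenvalues are $l+E_j/\omega$, with $l$ an integer. Since $2\omega$ exceeds every transition frequency, the only crossings are between $(1,l)$ and $(j+1,l-1)$ at $\omega=\nu_j$. These frequencies are distinct. Each crossing opens a gap $u_0|\langle j+1|V|1\rangle|/\omega+O(u_0^2)$. By compactness, any sufficiently small $u_0$ keeps all eigenvalues simple and uniformly separated along both paths.

We now use the adiabatic theorem [18]. Consider a self-adjoint operator with a smooth bounded perturbation that is constant near the endpoints. Over a time $\Theta$, each uniformly isolated simple eigenspace is transported with error $O(\Theta^{-m})$ for every $m$. The constants depend only on the gap and on derivative bounds.

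This gives an error estimate in $L^2(d\phi)$. The propagator has Lipschitz constant $O(\Theta)$ in $\phi$, so the error is also smaller than every power of $1/\Theta$ pointwise. Up to this error, the lower sweep is a monomial matrix that exchanges levels 1 and 2, and

$$P(\phi)=P(0)\,\mathrm{diag}(e^{-i\phi},e^{i\phi},1,1).$$

The upper sweep is a monomial three-cycle on levels 1, 3 and 4. The two sweeps generate every permutation, and their product $C$ is a four-cycle.

**Cancellation of unknown phases.** The fourth power of a monomial four-cycle is a scalar. Thus, for any available diagonal unitary $D$,

$$D^{-1}\propto(CD)^3C.$$

Every monomial $M$ has a diagonal power $M^l$ with $l\le4$, so $M^{-1}=M^{l-1}(M^l)^{-1}$ is also available. In $M^{-1}e^{-iHt'}M$, all unknown phases of $M$ cancel. This gives the permuted delays. The products $P(0)^{-1}P(\phi)$ and their conjugates give all diagonal phase gates.

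Ramping a probe field up, holding it for a time $t'$, and ramping it down gives

$$D_0\,\mathrm{diag}\big(e^{-iE_j(\boldsymbol\delta\pm b\mathbf e_k)t'}\big),$$

by the same adiabatic theorem. The diagonal matrix $D_0$ is the same operation with $t'=0$, and is removed by its inverse.

**Inverse of a weak pulse.** Fix a pulse of small amplitude $\lambda$ whose Fourier transform is nonzero on the lower band. Its exact propagator $W$ is within $O(\lambda)$ of a diagonal unitary. For small $\lambda$, first-order perturbation theory gives $\langle2|W|1\rangle\ne0$ throughout $K$.

We invert $W$ by concatenated decoupling [19]. Let $Y=\mathrm{diag}(1,i,-1,-i)$ and

$$\mathcal T(U)=\prod_g gUg^{-1},\qquad g=C^jY^l,\quad j,l=0,\dots,3,$$

with $g=1$ rightmost. Averaging over $Y^l$ removes the off-diagonal entries of any matrix, and averaging over $C^j$ equalizes the diagonal ones. Hence $\mathcal T$ maps a unitary at distance $\xi$ from a scalar to one at distance $O(\xi^2)$. It also maps every diagonal unitary to a scalar.

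For small $\lambda$, the iterates $\mathcal T^k(W)$ therefore approach scalars doubly exponentially. Each is a product of $O(16^k)$ available operations ending in $W$. Deleting that last factor gives $W^{-1}$ to accuracy $\eta$ with $O(\log^4\eta^{-1})$ operations.

**Rotations of the pair.** For a unit vector $v$, let $Q_v(\varphi)=e^{i\varphi|v\rangle\langle v|}$. Conjugating a diagonal gate by $W$ gives $Q_v$ for $v=W|1\rangle$. We improve $v$ by two recursions, using $Q_{Uv}=UQ_vU^{-1}$.

First let $\Pi$ project onto the pair, and apply Grover's fixed-point step [20]:

$$v\mapsto Q_v(\pi/3)\,e^{i\pi\Pi/3}v.$$

The direction of $\Pi v$ is preserved. If $L=\|(1-\Pi)v\|^2$, the component outside the pair is multiplied by $-L(1-e^{i\pi/3})^2$, which has modulus $L$. Thus $L\mapsto L^3$, while the length of the sequence triples. The limit lies in the pair and has both components nonzero.

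Second, let $c$ be the Bloch $z$ component of this limit, so that $|c|<1$ uniformly on $K$. Apply $v\mapsto Q_v(\pi/2)|1\rangle$, a recursive composite pulse of the Levitt–Ernst type [21]. It rotates the pole by $\pi/2$ about the Bloch vector of $v$. Thus $c\mapsto c^2$, while the length doubles.

Each recursion multiplies the length by $O(\log\eta^{-1})$. The final $Q_v(\varphi)$ is, within $O(\eta)$, a rotation by $\varphi$ about an equatorial axis. Its azimuth is unknown but is the same in every use. We absorb it into the phase of $|2\rangle$, which changes neither the diagonal operations nor the desired output $Z(\Omega t)$. Euler angles then give every rotation of the pair.

**Total duration.** Each operation uses a number of sweeps polynomial in $\log\eta^{-1}$, and their errors add. For any $\gamma>0$, taking $\Theta$ of order $\eta^{-\gamma/2}$ makes the summed sweep error smaller than $\eta$ when $\eta$ is small. One operation therefore takes a time $O(\eta^{-\gamma})$, apart from its delay. Section S1 needs $O(t)$ operations. Choosing $\eta$ proportional to $\varepsilon/t$ gives total duration $O(t^{1+\gamma})$ and proves Result 3. ∎

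**The hypotheses hold almost everywhere.** For an axial tensor with $\delta_\perp\ne0$ and $\delta_z\ne0$, Eq. (8) gives $q(0)<0$, $q(A_\perp^2)>0$ and $q(A_\parallel^2)<0$. The roots are then distinct. If $\delta_z=0$ and $\delta_\perp\ne0$, one root is $A_\perp^2$ and the others lie on either side of it.

The $a_j$ are positive: the level ordering gives $a_2,a_3\ge0$, and their product with $a_1$ is $G^3$. The adjacent level gaps are $(a_1+a_2)/2$, $(a_3-a_2)/2$ and $(a_2-a_1)/2$. Degeneracies therefore occur only for fields on the hyperfine axis, and almost every straight probe ramp misses that axis.

Off the axis, $|\langle j|V|1\rangle|^2$ is real analytic on a connected set. For small fields close to the axis, it approaches $e_z^2/4$ for $j=2$ and $(1-e_z^2)/8$ for $j=3,4$. If $0<|e_z|<1$, none of these functions vanishes identically, so their zero sets have measure zero.
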